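\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\title{An explicit free group acting regularly on the integral plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Gong's theorem that a free subgroup of countably
infinite rank in $\ZZ^2\rtimes\SL_2(\ZZ)$ acts regularly on $\ZZ^2$.
The generators are the conjugates of $(x,y)\mapsto(x+4y+1,y)$ by the powers
of $(x,y)\mapsto(x+2y,x+y)$. At each nonzero lattice point, exactly one of
the generators and their inverses decreases $|x^2-2y^2|$, and all the others
increase it. Freeness and regularity both follow from this fact. We obtain
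an explicit left brace answering Problem 20.126 of the Kourovka Notebook,
and also a left brace on $\ZZ^3$ whose multiplicative group is free of
rank two.
\end{abstract}

\section{Introduction}
Problem 20.126 of the Kourovka Notebook \cite{KN}, posed by Bardakov,
Neshchadim and Yadav, concerns left braces whose additive group is finitely
generated. It asks if the multiplicative group can be nonsolvable, and if
it can have a nonabelian free subgroup. Here a left brace is an abelian
group, written additively, with a second group operation $\circ$ such that
$u\circ(v+w)+u=(u\circ v)+(u\circ w)$. Gong \cite{Gong} answered both
questions affirmatively by proving that a group with the properties below
exists. We reprove that theorem by writing down such a group.

\begin{theorem}\label{main}
Define permutations of $\ZZ^2$ by
\[
 a(x,y)=(x+2y,\,x+y),\qquad b(x,y)=(x+4y+1,\,y).
\]
The maps $g_j=a^jba^{-j}$, $j\in\ZZ$, freely generate a subgroup $\Gamma$
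of $\ZZ^2\rtimes\SL_2(\ZZ)$, of countably infinite rank, which acts
regularly on $\ZZ^2$. Hence $\Gamma$ is isomorphic to the multiplicative
group of a left brace with additive group $\ZZ^2$.
\end{theorem}

A free affine action of a nonabelian free group on $\ZZ^2$ was found earlier
by Sat\^o \cite{Sato}; as noted in \cite{Gong}, it is not transitive.
Gong reaches transitivity by an infinite recursion. Each new generator joins
one more orbit to the orbit of zero. Its linear part is a sufficiently high
power of a hyperbolic matrix, and asymptotic estimates, inside and outside a
ball depending on the earlier choices, keep the ping-pong domains disjoint.

We retain from \cite{Gong} the form of Klein's ping-pong argument in which
one compares the size of a point with the sizes of its images, and also the
passage to a brace. The recursion and its estimates are not needed. We
measure size by the Pell form $x^2-2y^2$, and the domains are then the images
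of one set under the powers of $a$. These images partition the nonzero
lattice points, so transitivity is a matter of descent. Shears such as $b$
are familiar from the expanders of Gabber and Galil \cite{GG}, and
Lemma~\ref{partition} is a variant of the classical reduction of
$\ZZ[\sqrt2]$ modulo its fundamental unit. The proof uses no outside results.

\section{A domain for the shear}
Put
\[
 h(x,y)=(x^2-2y^2)^2,\qquad D=\{(x,y)\in\ZZ^2: 2|x|>|4y+1|\}.
\]
We call $h(z)$ the \emph{height} of $z\in\ZZ^2$. It is a nonnegative integer.
The map $a$ has inverse $(x,y)\mapsto(2y-x,\,x-y)$ and changes the sign of
$x^2-2y^2$, so it preserves height.

\begin{lemma}\label{shear}
Let $z\in\ZZ^2$. Neither $bz$ nor $b^{-1}z$ has the same height as $z$.
Exactly one of them has smaller height than $z$ if $z\in D$, and neither
does if $z\notin D$.
\end{lemma}
\begin{proof}
Write $z=(x,y)$ and $m=4y+1$, so that $b^{\pm1}z=(t,y)$ with $t=x\pm m$. Then
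\[
 h(t,y)-h(x,y)=(t^2-x^2)(t^2+x^2-4y^2).
\]
The second factor is positive, because $y(y+1)\ge0$ for every integer $y$
and so
\[
 2(t^2+x^2)\ge(t-x)^2=m^2=8y^2+8y(y+1)+1>8y^2.
\]
The first factor equals $m^2\pm2mx$, which is odd and therefore nonzero.
It is negative for exactly one choice of sign if $2|x|>|m|$, and for
neither choice otherwise.
\end{proof}

\begin{lemma}\label{partition}
For each nonzero $z\in\ZZ^2$ there is exactly one $j\in\ZZ$ with $a^jz\in D$.
\end{lemma}
\begin{proof}
Write $a^jz=(x_j,y_j)$. The formulas for $a$ and $a^{-1}$ give
$x_{j\pm1}=2y_j\pm x_j$, whence
\[
 (2x_{j-1}+1)(2x_{j+1}+1)=(4y_j+1)^2-4x_j^2.
\]
Thus $a^jz\in D$ if and only if exactly one of the integers $x_{j-1}$ and
$x_{j+1}$ is negative.

The map $a$ multiplies $x+y\sqrt2$ by $\lambda=1+\sqrt2$ and $x-y\sqrt2$ by
$1-\sqrt2=-\lambda^{-1}$. Therefore
\[
 2x_j=\alpha\lambda^j+(-1)^j\beta\lambda^{-j},
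 \qquad \alpha=x_0+y_0\sqrt2,\quad \beta=x_0-y_0\sqrt2,
\]
and $\alpha,\beta\ne0$ because $\sqrt2$ is irrational. As $j$ runs through
one of the two parity classes, the two summands have the same sign, and the
sign of $x_j$ is constant. In the other class they have opposite signs, so
$x_j$ is strictly monotone and is unbounded both above and below. It passes
between negative and nonnegative values exactly once.
\end{proof}

\section{Descent to the origin}
\begin{proof}[Proof of the affine assertion of Theorem~\ref{main}]
The linear part of $g_j$ is conjugate in $\GL_2(\ZZ)$ to that of $b$, so
$g_j\in\ZZ^2\rtimes\SL_2(\ZZ)$. Call the symbols $g_j^{\pm1}$
\emph{letters}. Since $a$ preserves height,
\[
 h(g_j^{\pm1}z)-h(z)=h(b^{\pm1}a^{-j}z)-h(a^{-j}z).
\]
The two lemmas, together with $0\notin D$, now give the following.
\begin{quote}
At a nonzero point, exactly one letter lowers the height and all the others
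raise it. At zero, every letter raises the height.
\end{quote}

Starting from any point, apply the lowering letter as long as there is one.
Heights are nonnegative integers, so the process stops, and it can stop only
at zero. Hence $\Gamma$ is transitive.

Now let $s_n\cdots s_1$ be a nonempty reduced word, and put $z_0=0$ and
$z_i=s_iz_{i-1}$. We have $h(z_1)>h(z_0)$. If $i<n$ and $h(z_i)>h(z_{i-1})$,
then $s_i^{-1}$ is the lowering letter at $z_i$. As $s_{i+1}\ne s_i^{-1}$, it
follows that $h(z_{i+1})>h(z_i)$. By induction $h(z_n)>0$, so the word moves
zero. This shows both that the $g_j$ are a free basis of $\Gamma$ and that
only the identity fixes zero. The action is regular.
\end{proof}

\section{The brace and a two-generator variant}
The last step is the standard construction of a brace from a regular affine
group; see \cite[Theorem 4.2]{GV} and \cite[Section 4]{Gong}.

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
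By regularity, $\gamma\mapsto\gamma0$ is a bijection $\Gamma\to\ZZ^2$.
Let $\circ$ be the operation on $\ZZ^2$ that makes it a group isomorphism.
If $u=\gamma0$, then $u\circ v=\gamma v$ for all $v$. Since $\gamma$ is
affine, $\gamma(v+w)+\gamma0=\gamma v+\gamma w$, and this is the brace
identity.
\end{proof}

As $\Gamma$ is free and nonabelian, this brace answers both parts of
Problem 20.126. With one more coordinate, the multiplicative group can
also be made finitely generated.

\begin{corollary}
The maps $\tilde a(z,k)=(az,k+1)$ and $\tilde b(z,k)=(bz,k)$ freely generate
a group acting regularly on $\ZZ^2\times\ZZ$. Hence the free group of rank
two is the multiplicative group of a left brace with additive group $\ZZ^3$.
\end{corollary}
\begin{proof}
Let the abstract free group $F$ on two symbols $p,q$ act through
$p\mapsto\tilde a$ and $q\mapsto\tilde b$. The element $q_j=p^jqp^{-j}$ acts by
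$(z,k)\mapsto(g_jz,k)$. Every element of $F$ can be written as $wp^k$, where
$k\in\ZZ$ and $w$ is a reduced word in the $q_j$. Since $a0=0$, this element
takes the origin to $(\gamma0,k)$, where $\gamma\in\Gamma$ is the corresponding
word in the $g_j$. By Theorem~\ref{main}, every point arises in this way, and
the origin arises only when $k=0$ and $w$ is empty. So $F$ acts regularly,
and in particular faithfully. The action is affine, and the brace is
obtained as above.
\end{proof}

\begin{thebibliography}{9}
\bibitem{GG} O. Gabber and Z. Galil, Explicit constructions of linear-sized
superconcentrators, \emph{J. Comput. System Sci.} \textbf{22} (1981), 407--420.
\bibitem{Gong} L. Gong, A regular free action on the integral plane and a
problem on left braces, arXiv:2611.14972 (2026).
\bibitem{GV} L. Guarnieri and L. Vendramin, Skew braces and the Yang--Baxter
equation, \emph{Math. Comp.} \textbf{86} (2017), 2519--2534.
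\bibitem{KN} E.~I. Khukhro and V.~D. Mazurov (eds.),
\emph{The Kourovka Notebook}, Problem 20.126 (V.~G. Bardakov,
M.~V. Neshchadim and M.~K. Yadav).
\bibitem{Sato} K. Sat\^o, A free group acting on $\ZZ^2$ without fixed points,
\emph{Enseign. Math.} (2) \textbf{45} (1999), 189--194.
\end{thebibliography}
\end{document}
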